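# FEIGIN'S CONJECTURE FOR INFINITE WEYL GROUPS AND THE UNIVERSAL SKEW FIELD OF $U_q(\mathbf n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf n$ be the positive part of a symmetrizable Kac–Moody algebra. For every word $\mathbf i$, Feigin's homomorphism $\psi_{\mathbf i}$ maps $U_q(\mathbf n)$ to a skew polynomial algebra $P_{\mathbf i}$. We prove that these maps dominate all representations of $U_q(\mathbf n)$: the normalized rank of a matrix in any representation over any skew field is at most its rank under $\psi_{\mathbf i}$, for an explicit word $\mathbf i$ depending only on the size and degree of the matrix. Consequently, $U_q(\mathbf n)$ has a universal skew field of fractions $\mathcal D$ in the sense of Cohn. We then prove Feigin's conjecture in the form suited to infinite Weyl groups. Every infinite word that repeats each letter infinitely often embeds the same $\mathcal D$ into a completed skew field of $q$-commuting variables, and the image is dense exactly when the word is reduced. The completion cannot be omitted. We also show that $\mathcal D$ is the only skew field of fractions to which the torus action and the skew derivations of $U_q(\mathbf n)$ extend. The rank theorem holds for every diagonal braiding and for graded coideal subalgebras.

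## 0. Introduction and main results

Feigin conjectured that, in finite type, $U_q(\mathbf n)$ has the same skew field of fractions as a skew polynomial algebra, the isomorphism coming from a reduced word for the longest element of the Weyl group $W$. Iohara and Malikov [9] proved this in type $A$, and Joseph [12] in all finite types. Berenstein [2] treated arbitrary symmetrizable Kac–Moody algebras and proved the analogous statement for the quotient $U_q(\mathbf n)/I_w$ attached to each $w\in W$.

When $W$ is infinite, these results do not describe $U_q(\mathbf n)$ itself. There is no longest element. In indefinite type even the skew field of fractions is missing, because the growth argument behind the Ore condition fails (cf. [9], Section 3.1). A domain that is not Ore may have many inequivalent skew fields of fractions. We show that $U_q(\mathbf n)$ has a canonical one, and that Feigin's homomorphisms compute it.

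Let $\mathbf k$ be a field and $(q_{ij})$ an $r\times r$ matrix with entries in $\mathbf k^\times$. To a word $\mathbf i=(i_1,\ldots,i_m)$ in the letters $1,\ldots,r$ one attaches the algebra $P_{\mathbf i}$ with generators $t_1,\ldots,t_m$ and relations
$$t_lt_k=q_{i_k,i_l}t_kt_l\qquad(k<l).$$
It is an Ore domain; the Ore skew field of a domain $R$ will be written $\mathcal F(R)$. *Feigin's homomorphism* is defined on the free algebra $\mathbf k\langle x_1,\ldots,x_r\rangle$ by
$$\psi_{\mathbf i}(x_j)=\sum_{k:\ i_k=j}t_k .\tag{0.1}$$
Let $\mathcal A$ be the quotient of the free algebra by the intersection of all $\operatorname{Ker}\psi_{\mathbf i}$. Each $x_j$ has degree $1$.

By the *Kac–Moody case* we mean that $\mathbf k=k(q)$, $\operatorname{char}k=0$, and $q_{ij}=q^{C_{ij}}$, where $C=(d_ia_{ij})$ is a symmetrized Cartan matrix. Then $\mathcal A$ is the quantum coordinate algebra of [2], and $\mathcal A\cong U_q(\mathbf n)$ ([2], Theorem 2.1 and the discussion preceding it).

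At the other extreme, if every $q_{ij}$ equals the indeterminate $q$, then $\mathcal A$ is free. Indeed, for words $\mathbf i,\mathbf j$ of length $m$, the coefficient of $t_1\cdots t_m$ in $\psi_{\mathbf i}(x_{j_1}\cdots x_{j_m})$ is a polynomial in $q$ with constant term $\delta_{\mathbf i,\mathbf j}$.

A *representation* of a $\mathbf k$-algebra $\mathcal B$ will mean a homomorphism $\varphi:\mathcal B\to M_e(K)$, where $K$ is any skew field containing $\mathbf k$ in its center. For a matrix $X$ over $\mathcal B$, put
$$\operatorname{rk}_\varphi X=\frac1e\operatorname{rk}_K\varphi(X).$$
For a matrix over $\mathcal A$, let $\operatorname{rk}_{\mathbf i}X$ be the rank of $\psi_{\mathbf i}(X)$ over $\mathcal F(P_{\mathbf i})$, and set
$$\rho(X)=\max_{\mathbf i}\operatorname{rk}_{\mathbf i}X .$$
Finally, $\mathbf c^N$ denotes the word $(1,2,\ldots,r)$ repeated $N$ times.

**Theorem 0.1.** *Let $X$ be an $n\times n'$ matrix over $\mathcal A$ whose entries have degree at most $d$.*

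*(a) $\operatorname{rk}_\varphi X\le\rho(X)$ for every representation $\varphi$ of $\mathcal A$.*

*(b) $\operatorname{rk}_{\mathbf c^N}X=\rho(X)$ whenever $N\ge nd(1+\ln n)$.*

*(c) The supremum of $\operatorname{rk}_\varphi X$ over the finite-dimensional representations $\varphi:\mathcal A\to M_e(\mathbf k)$ equals $\rho(X)$. In particular, it is an integer.*

The proof is given in Section 1, where (a) is obtained for all graded left coideal subalgebras of $\mathcal A$. The following examples show what (a) has to overcome.

**Example 1.** Let $r=3$ and $a_{ij}=-2$ for $i\ne j$. Every term of every quantum Serre relation contains some $x_i^2$, so any three matrices of square zero define a representation of $U_q(\mathbf n)$. The quotient of $U_q(\mathbf n)$ by the $x_i^2$ has exponential growth. Hence it is not a quotient of any $U_q(\mathbf n)/I_w$.

**Example 2.** Over a noncommutative domain, specialization can raise the rank. In $U(\mathfrak{sl}_2)$ the matrix
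$$\begin{pmatrix}h-2&0&-e\\0&h+2&-f\\-f&e&-1\end{pmatrix}$$
annihilates the column $(e,f,h)^t$, so it is singular over the Ore skew field. It is invertible in the trivial representation. Thus the generic rank need not be the largest one, even for a noetherian Hopf algebra without zero divisors.

A *skew field of fractions* of $\mathcal A$ is a skew field that contains $\mathcal A$ and is generated by it. It is *universal* if it specializes to every skew field generated by a homomorphic image of $\mathcal A$ (see the Appendix). There is at most one such skew field, up to isomorphism over $\mathcal A$.

**Theorem 0.2.** *The algebra $\mathcal A$ has a universal skew field of fractions $\mathcal D$. The rank over $\mathcal D$ of a matrix $X$ over $\mathcal A$ is $\rho(X)$.*

If $\mathcal A$ is an Ore domain, then $\mathcal D=\mathcal F(\mathcal A)$. If $\mathcal A$ is free, then $\mathcal D$ is the free skew field of Amitsur and Cohn [1], [5].

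We now replace the longest element by an infinite word $\mathbf i=(i_1,i_2,\ldots)$. Write $\mathbf i_m=(i_1,\ldots,i_m)$ and $P_{\mathbf i}=\bigcup_mP_{\mathbf i_m}$. Give $t_k$ the weight $k$, and let $v(p)$ be the least weight of a monomial in $p\in P_{\mathbf i}$. This valuation extends to $\mathcal F(P_{\mathbf i})$; denote the completion by $\hat{\mathcal F}_{\mathbf i}$. The series (0.1) converge in it and define $\psi_{\mathbf i}:\mathcal A\to\hat{\mathcal F}_{\mathbf i}$. Let $\mathcal D_{\mathbf i}$ be the skew subfield generated by the image.

Call $\mathbf i$ *full* if every letter occurs in it infinitely often. In the Kac–Moody case, call it *reduced* if every $\mathbf i_m$ is reduced. If the Cartan matrix is indecomposable and $W$ is infinite, then $\mathbf c^\infty$ has both properties [16].

**Theorem 0.3.** *Let $\mathbf i$ be an infinite word.*

*(a) If $\mathbf i$ is full, then $\psi_{\mathbf i}$ is injective and extends to an isomorphism $\mathcal D\to\mathcal D_{\mathbf i}$.*

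*(b) In the Kac–Moody case, $\mathcal D_{\mathbf i}$ is dense in $\hat{\mathcal F}_{\mathbf i}$ if and only if $\mathbf i$ is reduced.*

The transition maps of [2] relate reduced words of one element of $W$. For infinite words, no relation by braid moves is needed.

**Corollary 0.4.** *For any full words $\mathbf i,\mathbf i'$ there is a unique isomorphism $\mathbf R_{\mathbf i}^{\mathbf i'}:\mathcal D_{\mathbf i}\to\mathcal D_{\mathbf i'}$ such that $\mathbf R_{\mathbf i}^{\mathbf i'}\circ\psi_{\mathbf i}=\psi_{\mathbf i'}$.*

*Proof.* Theorem 0.3(a) identifies both skew fields with $\mathcal D$. The isomorphism is unique because $\psi_{\mathbf i}(\mathcal A)$ generates $\mathcal D_{\mathbf i}$. ◁

Without a completion, the conclusion of Feigin's conjecture is false in infinite type.

**Proposition 0.5.** *In the Kac–Moody case, suppose that the Cartan matrix is indecomposable and $W$ is infinite. Then $\mathcal D$ is not isomorphic over $\mathbf k$ to $\mathcal F(P)$ for any skew polynomial algebra $P$, in finitely or infinitely many variables.*

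Our last result characterizes $\mathcal D$ by its symmetries. The torus $H=(\mathbf k^\times)^r$ acts on $\mathcal A$ by $h(x_i)=h_ix_i$. Put $\sigma_j=(q_{1j},\ldots,q_{rj})\in H$. There are linear operators $\partial_j$ on $\mathcal A$ with $\partial_j(x_i)=\delta_{ij}$ and
$$\partial_j(xy)=x\,\partial_j(y)+\partial_j(x)\,\sigma_j(y).\tag{0.2}$$
In the Kac–Moody case they give the action of the generators $E_j$ on $\mathcal A$.

**Theorem 0.6.** *In the Kac–Moody case, a skew field of fractions $K$ of $\mathcal A$ is isomorphic to $\mathcal D$ over $\mathcal A$ if and only if the action of $H$ extends to $K$ and every $\partial_j$ extends to an additive operator on $K$ satisfying (0.2).*

Several ideas used below have predecessors.

- Skew fields for non-Ore enveloping algebras were constructed from valuations by Cohn and Lichtman [14]. The issue here is universality, which an embedding alone does not give.
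- Jaikin-Zapirain [11] proved universality for group algebras of residually (locally indicable and amenable) groups. Our comparison of two representations through their tensor product follows the pattern of his argument. Theorem 0.6 is an analogue of Hughes' uniqueness theorem [8].
- For free algebras, the integrality in Theorem 0.1(c) is classical, and polynomial bounds in terms of matrix substitutions are due to Derksen and Makam [6]. Raising a rank step by step through low-order perturbations appears in [4] and [10].
- The leading monomials in Section 3 are those of the string parametrization of canonical bases [3], [15].

Section 1 contains the rank estimate and the proof of Theorem 0.1. In Section 2 we construct $\mathcal D$ and prove Theorems 0.2, 0.3(a) and 0.6. Section 3 uses extremal vectors to prove Theorem 0.3(b) and Proposition 0.5. The required facts about ranks over skew fields are collected in the Appendix.

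## 1. Ranks over coideal subalgebras

Grade $\mathcal A$ and $P_{\mathbf i}$ by $\mathbf Z_+^r$, placing $x_j$ in degree $\alpha_j$ and $t_k$ in degree $\alpha_{i_k}$. Here $\alpha_1,\ldots,\alpha_r$ is the standard basis. The total degree of $\gamma\in\mathbf Z_+^r$ is $|\gamma|=\sum_j\gamma_j$. The torus $H$ acts on every graded algebra, and on its Ore skew field when there is one. Put $\sigma_\gamma=\prod_j\sigma_j^{\gamma_j}$.

Suppose that $H$ acts on an algebra $L$ and that $B$ is a graded algebra. Let $L\boxtimes B$ be the space $L\otimes B$ with the product
$$(f\otimes b)(f'\otimes b')=f\sigma_\gamma(f')\otimes bb',\qquad b\in B(\gamma).$$
For example, $P_{\mathbf i}\boxtimes P_{\mathbf j}=P_{\mathbf{ij}}$, where $\mathbf{ij}$ is the concatenation.

**Lemma 1.1.** *(a) If $\mathbf j$ is a subword of $\mathbf i$, then $\operatorname{rk}_{\mathbf j}\le\operatorname{rk}_{\mathbf i}$.*

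*(b) The map $\psi_{\mathbf c^N}$ is injective on the elements of $\mathcal A$ of degree at most $N$.*

*(c) There is a homomorphism $\Delta:\mathcal A\to\mathcal A\boxtimes\mathcal A$ with $\Delta(x_j)=x_j\otimes1+1\otimes x_j$. It satisfies $\psi_{\mathbf{ij}}=(\psi_{\mathbf i}\otimes\psi_{\mathbf j})\circ\Delta$.*

*Proof.* (a) One obtains $\psi_{\mathbf j}$ from $\psi_{\mathbf i}$ by setting the superfluous variables equal to zero. Apply Lemma A1 to each of them.

(b) Let $x\ne0$ have degree at most $N$. Choose $\mathbf i$ with $\psi_{\mathbf i}(x)\neq0$, and choose a monomial occurring in $\psi_{\mathbf i}(x)$. It involves at most $N$ variables. Setting the others equal to zero gives a word $\mathbf j$ of length at most $N$ with $\psi_{\mathbf j}(x)\ne0$. Since $\mathbf j$ is a subword of $\mathbf c^N$, we get $\psi_{\mathbf c^N}(x)\ne0$.

(c) Define $\Delta$ first on the free algebra, with values in $\mathcal A\boxtimes\mathcal A$. The stated identity holds on generators, hence everywhere. If $x$ is annihilated by all Feigin homomorphisms, then $\Delta(x)$ is annihilated by $\psi_{\mathbf c^N}\otimes\psi_{\mathbf c^N}$ for every $N$. By (b), $\Delta(x)=0$. ◁

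The operator $\partial_j$ of (0.2) is the coefficient of $t$ in the homomorphism $(\mathrm{id}\otimes\psi_{(j)})\circ\Delta:\mathcal A\to\mathcal A[t;\sigma_j]$.

Fix a graded subalgebra $\mathcal B\subset\mathcal A$ which is a *left coideal*, that is, $\Delta(\mathcal B)\subset\mathcal A\otimes\mathcal B$. The main example is $\mathcal B=\mathcal A$. The next proposition says that a rank which does not grow when the word is lengthened is nearly maximal among all representations.

**Proposition 1.2.** *Let $X$ be a matrix over $\mathcal B$ with entries of degree at most $d$. Suppose that*
$$\operatorname{rk}_{\mathbf i}X=\operatorname{rk}_{\mathbf i\mathbf c^N}X=s$$
*for some word $\mathbf i$ and some $N\ge0$. Then every representation $\varphi:\mathcal B\to M_e(K)$ satisfies*
$$(N+1-d)\operatorname{rk}_\varphi X\le(N+1)\,s.\tag{1.1}$$

*Proof.* We may assume that $N+1>d$. Put $L=\mathcal F(P_{\mathbf i})$ and consider
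$$\tilde X=(\psi_{\mathbf i}\otimes\mathrm{id})\Delta(X),$$
a matrix over $L\boxtimes\mathcal B$. Let $S$ be the quotient of $L\boxtimes\mathcal B$ by the ideal $\bigoplus_{|\gamma|>N}L\otimes\mathcal B(\gamma)$. The components with $\gamma\ne0$ form a nilpotent ideal of $S$. The quotient by this ideal is $L$, and there $\tilde X$ becomes $\psi_{\mathbf i}(X)$.

Permute rows and columns so that the upper left $s\times s$ block of $\psi_{\mathbf i}(X)$ is invertible over $L$. The corresponding block $\tilde X_{11}$ is then invertible over $S$. Row and column operations over $S$ bring $\tilde X$ to the form
$$\begin{pmatrix}1_s&0\\0&Z\end{pmatrix},\qquad Z=\tilde X_{22}-\tilde X_{21}\tilde X_{11}^{-1}\tilde X_{12}.\tag{1.2}$$

**Step 1.** We show that $Z=0$.

Put $\mathbf j=\mathbf c^N$ and $L'=\mathcal F(P_{\mathbf{ij}})$, and let $u$ be a central variable. Define a homomorphism
$$\theta:L\boxtimes\mathcal B\to L'[u],\qquad \theta(f\otimes b)=f\,\psi_{\mathbf j}(b)\,u^{|\gamma|}\quad(b\in\mathcal B(\gamma)).$$
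The ordered monomials of $P_{\mathbf j}$ are left linearly independent over $L$ inside $L'$, as one sees by clearing denominators. Together with Lemma 1.1(b), this shows that the induced map
$$S\to L'[u]/(u^{N+1})\tag{1.3}$$
is injective.

The matrix $\theta(\tilde X)$ is obtained from $\psi_{\mathbf{ij}}(X)$ by multiplying each variable of $P_{\mathbf j}$ by $u$. This substitution is injective on $P_{\mathbf{ij}}$, so it extends to an embedding $L'\to L'((u))$. Therefore $\theta(\tilde X)$ has rank $\operatorname{rk}_{\mathbf{ij}}X=s$ over $L'((u))$.

The block $\theta(\tilde X_{11})$ is invertible modulo $u$, hence over $L'[[u]]$. Since the whole matrix has rank $s$, the Schur complement of this block vanishes. Its reduction modulo $u^{N+1}$ is the image of $Z$ under (1.3). Thus $Z=0$.

**Step 2.** We evaluate the second tensor factor in the representation $\varphi$.

Let $R$ be obtained from $K\otimes_{\mathbf k}P_{\mathbf i}$ by adjoining variables $z_1,\ldots,z_r$ which commute with $K$ and with each other, and satisfy $z_jp=\sigma_j(p)z_j$ for $p\in P_{\mathbf i}$. This is an iterated skew polynomial ring over $K$, so it has an Ore skew field $K'$. Inside $K'$, the skew field $K$ commutes with $L$, and $z^\gamma f=\sigma_\gamma(f)z^\gamma$ for $f\in L$. Hence
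$$\theta'(f\otimes b)=f\,z^\gamma\,\varphi(b)\,u^{|\gamma|}\qquad(b\in\mathcal B(\gamma))$$
defines a homomorphism $\theta':L\boxtimes\mathcal B\to M_e(K'[u])$.

Regard $Y=\theta'(\tilde X)$ as a matrix over $K'[u]$. Its entries have degree at most $d$ in $u$. Modulo $u^{N+1}$, the map $\theta'$ factors through $S$. By (1.2) and Step 1, the matrix $Y$ is therefore equivalent over $K'[u]/(u^{N+1})$ to $\operatorname{diag}(1_{es},0)$. Lemma A2(b) gives
$$(N+1-d)\operatorname{rk}Y\le(N+1)\,es.\tag{1.4}$$

**Step 3.** We specialize $Y$ to $\varphi(X)$.

The entries of $Y$ lie in $R[u]$. First set $u=1$, and then set $t_1,\ldots,t_m$ equal to zero. We are left with a matrix over $K[z_1,\ldots,z_r]$, where the $z_j$ are now central. Set them equal to $1$.

The term of $\Delta(b)$ whose first factor has degree zero is $1\otimes b$, so the resulting matrix is $\varphi(X)$. By Lemma A1, none of these substitutions raises the rank. Thus $e\operatorname{rk}_\varphi X\le\operatorname{rk}Y$, and (1.4) implies (1.1). ◁

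**Theorem 1.3.** *For every matrix $X$ over $\mathcal B$ and every representation $\varphi$ of $\mathcal B$, we have $\operatorname{rk}_\varphi X\le\rho(X)$.*

*Proof.* Choose $\mathbf i$ with $\operatorname{rk}_{\mathbf i}X=\rho(X)$. By Lemma 1.1(a), the hypothesis of Proposition 1.2 holds for all $N$, with $s=\rho(X)$. Divide (1.1) by $N+1$ and let $N\to\infty$. ◁

*Proof of Theorem 0.1.* Part (a) is Theorem 1.3 for $\mathcal B=\mathcal A$. For the other parts, write $\rho=\rho(X)$. We may assume that $\rho\ge1$.

(b) Let $1\le\kappa\le\rho$ and $N_\kappa=\lfloor\rho d/\kappa\rfloor$. We claim that
$$\operatorname{rk}_{\mathbf i}X\ge\rho-\kappa\quad\Longrightarrow\quad\operatorname{rk}_{\mathbf i\mathbf c^{N_\kappa}}X\ge\rho-\kappa+1 .$$
Otherwise both ranks equal $\rho-\kappa$. Apply Proposition 1.2, taking for $\varphi$ a Feigin homomorphism at which $X$ has rank $\rho$. This gives $\kappa(N_\kappa+1)\le\rho d$, contrary to the choice of $N_\kappa$.

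Start from the empty word and use the claim for $\kappa=\rho,\rho-1,\ldots,1$. The rank $\rho$ is reached at $\mathbf c^M$, where
$$M=\sum_{\kappa=1}^{\rho}N_\kappa\le\rho d(1+\ln\rho)\le nd(1+\ln n).$$
By Lemma 1.1(a), it stays equal to $\rho$ at all higher powers of $\mathbf c$.

(c) Choose $\mathbf i$ with $\operatorname{rk}_{\mathbf i}X=\rho$. Let $V_N$ be the quotient of $P_{\mathbf i}$ by the monomials of degree at least $N$. It is a finite-dimensional left $\mathcal A$-module.

Take $\rho$ columns of $\psi_{\mathbf i}(X)$ that are right linearly independent over $\mathcal F(P_{\mathbf i})$. A nontrivial combination of them with coefficients of degree less than $N-d$ is nonzero and has degree less than $N$. Hence the rank of $X$ on $V_N$ is at least $\rho\dim V_{N-d}$. Since $\dim V_N$ is a polynomial in $N$, the ratio $\dim V_{N-d}/\dim V_N$ tends to $1$. So the supremum is at least $\rho$, and (a) gives equality. ◁

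## 2. Infinite words and the universal skew field

Let $\mathbf i$ be an infinite word and $F=\mathcal F(P_{\mathbf i})$. The substitution $t_k\mapsto u^kt_k$ embeds $P_{\mathbf i}$ into $F[u]$ and turns $v$ into the order of vanishing at $u=0$. It extends to fractions and then, by continuity, to an embedding of skew fields
$$\hat{\mathcal F}_{\mathbf i}\hookrightarrow F((u)).\tag{2.1}$$

**Proposition 2.1.** *If $\mathbf i$ is full, then $\psi_{\mathbf i}(X)$ has rank $\rho(X)$ over $\hat{\mathcal F}_{\mathbf i}$ for every matrix $X$ over $\mathcal A$.*

*Proof.* The rank is at most $\rho=\rho(X)$ by Theorem 0.1(a). Every finite word is a subword of $\mathbf i$, so $\operatorname{rk}_{\mathbf i_m}X=\rho$ for some $m$.

Let $Y$ and $Y_m$ be the images of $\psi_{\mathbf i}(X)$ and $\psi_{\mathbf i_m}(X)$ under (2.1). The entries of $Y$ lie in $P_{\mathbf i}[[u]]$. The matrix $Y_m$ has rank $\rho$, and its entries are polynomials in $u$ of degree at most $md$, where $d$ bounds the degrees of the entries of $X$.

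The truncated rank $\operatorname{rk}^{(N)}Y$ of Lemma A2 is the rank of a finite block matrix built from the first $N$ coefficients of $Y$. This block matrix involves finitely many $t_k$. Setting $t_k=0$ for $k>m$ turns it into the corresponding block matrix for $Y_m$. Lemmas A1 and A2 now give
$$N\operatorname{rk}Y\ge\operatorname{rk}^{(N)}Y\ge\operatorname{rk}^{(N)}Y_m\ge(N-md)\,\rho .$$
Letting $N\to\infty$, we obtain $\operatorname{rk}Y\ge\rho$. ◁

*Proof of Theorems 0.2 and 0.3(a).* Let $\mathbf i$ be full. A nonzero element of $\mathcal A$, viewed as a $1\times1$ matrix, has $\rho=1$. By Proposition 2.1, $\psi_{\mathbf i}$ is injective, and $\mathcal D_{\mathbf i}$ is a skew field of fractions of $\mathcal A$ with rank function $\rho$.

If a skew field is generated by a homomorphic image of $\mathcal A$, then $\mathbf k$ is central in it. By Theorem 0.1(a), its rank function is at most $\rho$. Proposition A3(b) shows that $\mathcal D_{\mathbf i}$ is universal. By Proposition A3(c), it does not depend on $\mathbf i$, up to isomorphism over $\mathcal A$. ◁

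**Corollary 2.2.** *For a graded left coideal subalgebra $\mathcal B\subset\mathcal A$, the skew subfield of $\mathcal D$ generated by $\mathcal B$ is the universal skew field of fractions of $\mathcal B$.*

*Proof.* Its rank function is the restriction of $\rho$. Apply Theorem 1.3 and Proposition A3(b). ◁

**Remark.** Corollary 2.2 covers the quantum Schubert cell algebras $U^+[w]$, up to passing to the opposite algebra; see [7] for their coideal property.

*Proof of Theorem 0.6.* We first check that $\mathcal D$ has the required symmetries.

For $h\in H$, Theorem 0.1(a) gives $\rho(hX)\le\rho(X)$, and the same applied to $h^{-1}$ gives equality. By Proposition A3(c), $h$ extends to $\mathcal D$.

Next consider the homomorphism
$$\eta:\mathcal A\to\mathcal D[t;\sigma_j],\qquad \eta(x_i)=x_i+\delta_{ij}t .$$
Its rank function is at least $\rho$, by Lemma A1, and at most $\rho$, by Theorem 0.1(a). So $\eta$ extends to an embedding $\mathcal D\to\mathcal D((t;\sigma_j))$. Every $f\in\mathcal D$ is an entry of the inverse of a matrix $X$ over $\mathcal A$, and $\eta(X)\equiv X$ modulo $t$. Thus $\eta(f)$ is a power series with constant term $f$. Its coefficient of $t$ defines the extension of $\partial_j$.

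Conversely, suppose that $H$ and the $\partial_j$ act on $K$. An additive operator satisfying (0.2) is determined by its restriction to $\mathcal A$, because the elements on which two such operators agree form a skew subfield. Hence the identity $h^{-1}\partial_jh=h_j\partial_j$, valid on $\mathcal A$, holds on $K$. In particular, $\partial_j\sigma_j=q_{jj}\sigma_j\partial_j$.

Put $[a]=1+q_{jj}+\cdots+q_{jj}^{a-1}$ and $\partial_j^{[a]}=\partial_j^a/([1][2]\cdots[a])$. Induction on $a$, using the $q$-Pascal rule, gives
$$\partial_j^{[a]}(fg)=\sum_{b+c=a}\partial_j^{[b]}(f)\,\sigma_j^b\big(\partial_j^{[c]}(g)\big).$$
Therefore
$$\tau_j:K\to K((t;\sigma_j)),\qquad\tau_j(f)=\sum_{a\ge0}\partial_j^{[a]}(f)\,t^a$$
is an embedding of skew fields. It is $H$-equivariant when $h(t)=h_jt$, and $\tau_j(x_i)=x_i+\delta_{ij}t$.

For a word $\mathbf j$, let
$$\eta_{\mathbf j}=(\mathrm{id}\otimes\psi_{\mathbf j})\circ\Delta:\ \mathcal A\to K\boxtimes P_{\mathbf j}.$$
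The target is an iterated skew polynomial ring over $K$, hence an Ore domain. The homomorphism $\tau_j\otimes\mathrm{id}$ is injective, and a check on generators shows that $(\tau_j\otimes\mathrm{id})\circ\eta_{\mathbf j}=\eta_{(j,\mathbf j)}$. By induction on the length of $\mathbf j$,
$$\operatorname{rk}\eta_{\mathbf j}(X)=\operatorname{rk}_KX\tag{2.2}$$
for every matrix $X$ over $\mathcal A$.

The entries of $\eta_{\mathbf j}(X)$ lie in $\mathcal A\otimes P_{\mathbf j}$. Multiply their components in $\mathcal A(\gamma)\otimes P_{\mathbf j}$ by $u^{|\gamma|}$, and call the resulting polynomial matrix $Y(u)$. Then $Y(0)=\psi_{\mathbf j}(X)$.

For $c\in\mathbf k^\times$, the matrix $Y(c)$ is the image of $\eta_{\mathbf j}(X)$ under the automorphism $(c,\ldots,c)\otimes\mathrm{id}$ of $K\boxtimes P_{\mathbf j}$. By (2.2), its rank is $\operatorname{rk}_KX$. As $\mathbf k$ is infinite, Lemmas A1 and A2(c) give $\operatorname{rk}_{\mathbf j}X\le\operatorname{rk}_KX$.

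This holds for all $\mathbf j$, so $\rho\le\operatorname{rk}_K$. The reverse inequality is Theorem 0.1(a). By Proposition A3(c), $K\cong\mathcal D$ over $\mathcal A$. ◁

## 3. Extremal vectors and density

In this section we are in the Kac–Moody case. The algebra $\mathcal A$ is the graded dual of $\mathcal U=U_q(\mathbf n)$, whose generators we denote by $E_j$. By [2], formula (2.2), for a finite word we have
$$\psi_{\mathbf i}(x)=\sum_{b}x\big(E_{i_1}^{[b_1]}E_{i_2}^{[b_2]}\cdots\big)\,t_1^{b_1}t_2^{b_2}\cdots,\tag{3.1}$$
where the divided power $E_j^{[b]}$ is a nonzero multiple of $E_j^b$. Passing to the limit gives (3.1) for infinite words, the sum being over finitely supported sequences $b$.

For nonzero $f,g\in\hat{\mathcal F}_{\mathbf i}$, write $f\sim g$ if $v(f-g)>v(f)$. This equivalence relation is compatible with products and inverses. For a reduced word, put $\beta_k^\vee=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}^\vee)$.

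**Lemma 3.1.** *Let $\mathbf i$ be an infinite reduced word, $\lambda$ a dominant integral weight, and $a_k=\lambda(\beta_k^\vee)$. For every $m\ge0$ there is $x\in\mathcal A$ with $\psi_{\mathbf i}(x)\sim t_1^{a_1}\cdots t_m^{a_m}$.*

*Proof.* We use the extremal vectors of [2], Section 3. The additional task is to control the variables beyond $t_m$.

Let $y_0$ be a lowest weight vector of the simple integrable $U_q(\mathbf g)$-module $V$ of lowest weight $-\lambda$. Put $y_k=E_{i_k}^{a_k}\cdots E_{i_1}^{a_1}y_0$. We need the standard description of Demazure modules ([13], Section 3.2, with $E_j$ and $F_j$ interchanged). It says that $y_k\ne0$, and that the vectors $E_{i_k}^{b_k}\cdots E_{i_1}^{b_1}y_0$ span the subspace generated from $y_k$ by $F_1,\ldots,F_r$. Comparing weights, we get
$$E_{i_k}^{b_k}\cdots E_{i_1}^{b_1}y_0\ne0\quad\Longrightarrow\quad b_1+\cdots+b_k\le a_1+\cdots+a_k.\tag{3.2}$$

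Choose a linear form $\xi$ on $V$, supported on the weight space of $y_m$, with $\xi(y_m)=1$. Reversal of monomials is an antiautomorphism of $\mathcal U$, so
$$x(E_{j_1}\cdots E_{j_p})=\xi(E_{j_p}\cdots E_{j_1}y_0)$$
defines an element $x\in\mathcal A$. It is homogeneous of degree $n=a_1+\cdots+a_m$. By (3.1), the monomial $t^a=t_1^{a_1}\cdots t_m^{a_m}$ occurs in $\psi_{\mathbf i}(x)$.

Let $t^b$ be any monomial occurring in $\psi_{\mathbf i}(x)$. Its degree is $n$, and its weight is
$$\sum_{k\ge1}kb_k=\sum_{k\ge0}\big(n-b_1-\cdots-b_k\big).$$
Each summand on the right is at least the corresponding summand for $t^a$. For $k\le m$ this follows from (3.2), and for $k>m$ the summand for $t^a$ is zero. If the weights are equal, then all partial sums agree, so $t^b=t^a$. Thus $t^a$ is the only monomial of least weight. Rescale $x$ to make its coefficient $1$. ◁

Let $\Gamma=\bigoplus_{k\ge1}\mathbf Z$ be the group of exponents. Order it by weight, breaking ties lexicographically. For $0\ne p\in P_{\mathbf i}$, let $\nu(p)$ be the least exponent occurring in $p$. This valuation extends to $\mathcal F(P_{\mathbf i})$. Since $f\sim g$ implies $\nu(f)=\nu(g)$, it extends further to $\hat{\mathcal F}_{\mathbf i}$. On a dense skew subfield it takes every value in $\Gamma$.

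**Lemma 3.2.** *Let $R$ be a subalgebra of a skew polynomial algebra in $l$ variables over $\mathbf k$. For any valuation of $R$ that is trivial on $\mathbf k^\times$ and takes values in an ordered abelian group, the group generated by the values has rank at most $l$.*

*Proof.* Suppose that $f_1,\ldots,f_p$ have values that are independent over $\mathbf Z$. The $N^p$ products $f_1^{b_1}\cdots f_p^{b_p}$ with $0\le b_j<N$ have distinct values, so they are linearly independent. Their degrees are $O(N)$, so they lie in a space of dimension $O(N^l)$. Hence $p\le l$. ◁

*Proof of Theorem 0.3(b).* Suppose that $\mathbf i$ is reduced. Let $G$ consist of the nonzero elements of $\hat{\mathcal F}_{\mathbf i}$ that are equivalent to an element of $\mathcal D_{\mathbf i}$. It is a multiplicative group containing $\mathbf k^\times$.

Lemma 3.1, applied to $m$ and $m-1$, shows that $t_m^{\lambda(\beta_m^\vee)}\in G$ for every dominant integral $\lambda$. The coroot $\beta_m^\vee$ is $W$-conjugate to a simple coroot, so it is primitive in the coroot lattice. Its pairings with the fundamental weights therefore have greatest common divisor $1$. It follows that $t_m\in G$ for all $m$.

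A nonzero polynomial whose monomials have equal weights lies in $G$: approximate each term by an element of $\mathcal D_{\mathbf i}$ and add the approximations. Every nonzero polynomial is equivalent to its part of least weight. Every nonzero element of $\hat{\mathcal F}_{\mathbf i}$ is equivalent to a fraction of polynomials. Hence $G=\hat{\mathcal F}_{\mathbf i}^\times$.

Thus the valuation of any nonzero element can be raised by subtracting an element of $\mathcal D_{\mathbf i}$. Since $v$ is integer-valued, repeating this step proves density.

Now suppose that $\mathbf i_m$ is not reduced for some $m$, and put $R=\psi_{\mathbf i_m}(\mathcal A)$. By [2], Lemma 0.4(i), the kernel of $\psi_{\mathbf i_m}$ equals that of $\psi_{\mathbf j}$ for a shorter word $\mathbf j$. So $R$ embeds in $P_{\mathbf j}$. By Lemma 3.2, the group $\Gamma_0\subset\mathbf Z^m$ generated by $\nu(R\setminus\{0\})$ has rank less than $m$.

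The algebra $R$ is graded, so it is normalized by each $t_k$ with $k>m$. Hence $R'=\bigoplus_bR\,t^b$, where $t^b$ runs over the ordered monomials in these variables, is a subalgebra of $P_{\mathbf i}$. It is an Ore domain, because each $R'\cap P_{\mathbf i_M}$ is one ([2], Lemma A1).

The closure of $\mathcal F(R')$ is a skew subfield containing all $\psi_{\mathbf i}(x_j)$, and therefore it contains $\mathcal D_{\mathbf i}$. The first $m$ coordinates of $\nu(f)$ lie in $\Gamma_0$ for every nonzero $f\in R'$. The same is then true on $\mathcal F(R')$ and on its closure. So $\nu(\mathcal D_{\mathbf i}^\times)\ne\Gamma$, and $\mathcal D_{\mathbf i}$ is not dense. ◁

*Proof of Proposition 0.5.* The word $\mathbf c^\infty$ is full, and it is reduced by [16]. By Theorem 0.3, $\mathcal D$ carries a valuation, trivial on $\mathbf k^\times$, whose value group $\Gamma$ has infinite rank.

Suppose that $\mathcal D\cong\mathcal F(P)$. The elements $x_1,\ldots,x_r$ generate $\mathcal D$ as a skew field over $\mathbf k$, and they involve only finitely many variables of $P$. Hence $P$ has finitely many variables. The values on $P\setminus\{0\}$ generate $\Gamma$, which contradicts Lemma 3.2. ◁

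## Appendix. Ranks over skew fields

The rank of a matrix over a skew field is the largest size of an invertible square submatrix. It is preserved by extensions of skew fields. In particular, a matrix over an Ore domain has the same rank over every skew field containing that domain.

**Lemma A1.** *Let $R$ be an Ore domain with an automorphism $\sigma$, and let $Y(u)$ be a matrix over $R[u;\sigma]$. Then $\operatorname{rk}Y(0)\le\operatorname{rk}Y(u)$. If $\sigma=\mathrm{id}$, then also $\operatorname{rk}Y(c)\le\operatorname{rk}Y(u)$ for every central $c\in R$.*

*Proof.* A square submatrix that is invertible at $u=0$ is invertible over $\mathcal F(R)[[u;\sigma]]$, hence over the skew field $\mathcal F(R)((u;\sigma))$. For the second assertion, use the variable $u-c$. ◁

Let $K$ be a skew field and $u$ a central variable. For a matrix $Y$ over $K[[u]]$, write $\operatorname{rk}Y$ for its rank over $K((u))$. Left multiplication by $Y$ is a right $K$-linear map on columns over $K[u]/(u^N)$. Denote the rank of this map by $\operatorname{rk}^{(N)}Y$.

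**Lemma A2.** *(a) $\operatorname{rk}^{(N)}Y\le N\operatorname{rk}Y$.*

*Suppose now that the entries of $Y$ are polynomials of degree at most $d$. Then:*

*(b) $\operatorname{rk}^{(N)}Y\ge(N-d)\operatorname{rk}Y$;*

*(c) $\operatorname{rk}Y(c)=\operatorname{rk}Y$ for all but finitely many central $c\in K$.*

*Proof.* Put $s=\operatorname{rk}Y$.

(a) Every right ideal of $K[[u]]$ is principal, so the columns of $Y$ generate a free right module of rank $s$. Its image modulo $u^N$ has dimension at most $Ns$.

(b) Choose $s$ independent columns. A nontrivial combination of them with coefficients of degree less than $N-d$ is a nonzero column of degree less than $N$. It remains nonzero modulo $u^N$.

(c) Choose an $s\times s$ submatrix $Y'$ that is invertible over $K((u))$. The count in (b) shows that $K[u]^s/Y'K[u]^s$ has dimension at most $sd$ over $K$. If $Y'(c)$ is singular at $p$ distinct central values, this dimension is at least $p$, by the Chinese remainder theorem. So $p\le sd$. At all other central values, Lemma A1 gives $\operatorname{rk}Y(c)=s$. ◁

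An *epic $R$-field* is a skew field $K$ with a homomorphism $R\to K$ whose image generates $K$. A *specialization* from $K$ to another epic $R$-field $K'$ is a homomorphism $K_0\to K'$ over $R$, where $K_0\subset K$ is a local subring containing the image of $R$, and the kernel is the maximal ideal of $K_0$. The following results are due to Cohn ([5], Sections 7.1–7.2).

**Proposition A3.** *Let $K$ and $K'$ be epic $R$-fields.*

*(a) Every element of $K$ is an entry of the inverse of a matrix over $R$ that becomes invertible over $K$.*

*(b) A specialization from $K$ to $K'$ exists if and only if $\operatorname{rk}_KX\ge\operatorname{rk}_{K'}X$ for all matrices $X$ over $R$.*

*(c) $K$ and $K'$ are isomorphic over $R$ if and only if their rank functions coincide.*
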